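\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The optimistic core of games with complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under externalities, the value of a coalition depends on how the other agents react to it. The classical existence theorems for the core assume that they punish it, whether or not this is in their interest. We show that with positive externalities and strategic complementarities no such threat is needed. Let each coalition move first, anticipate the best replies of outsiders, select its preferred equilibrium, and even pay outsiders to change their actions. The core of the resulting optimistic game is non-empty whenever payoffs are supermodular, or concave with one-dimensional actions. Agents need not be symmetric, and externalities may act on payoffs or on feasible sets. Our complementarity condition is exact, in that a single agent who violates it can empty the core. We apply the theorem to river networks, network games and price competition. For strategic substitutes, we find all pollution networks on which the $\gamma$-core is non-empty for all preferences: they are those that satisfy the domination principle of potential theory.
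\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The core collects the ways of dividing the gains from cooperation so that no group of agents would rather leave. When actions carry externalities, what a group obtains by leaving depends on what the remaining agents do next. The stability of cooperation then turns on an assumption about their behavior.

The classical assumption is that they hurt the departing group as much as they can. It leads to the $\alpha$-core and to general existence theorems \citep{scarf71}, but it relies on threats that often nobody would want to carry out. \citet{at24} require instead that outsiders pursue their own interest, and from this principle they derive a pessimistic and an optimistic value for each coalition. They prove that the core of the pessimistic game is non-empty when the actions of some agents shrink the feasible sets of others. They obtain no existence theorem for positive externalities, or for externalities that act directly on payoffs. Elsewhere, existence under self-interested reactions has been established for symmetric agents or for special structures, such as a global pollutant or a single river.

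We ask when the total value can be divided so that no coalition objects, however optimistic it is about the best replies of outsiders. We let a coalition commit to its actions, offer payments to outsiders, and choose among the equilibria that they can then play. What it earns in this way is its \emph{optimistic value}. This is at least its $\gamma$-value \citep{ct97} and its value as a Stackelberg leader \citep{cm03}.

We obtain the following answers.

\begin{enumerate}
\item \textbf{Strategic complements}, with positive externalities.
\begin{enumerate}[(i)]
\item The optimistic game has a non-empty core if payoffs are supermodular. The same holds if payoffs are concave, actions are one-dimensional, and an agent becomes cheaper to motivate when others do more. If payments to outsiders are ruled out, it is enough in the concave case that best replies be non-decreasing (Theorem \ref{thm:main}).
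\item Neither complementarity condition can be relaxed, even for one agent (Theorem \ref{thm:max}).
\item When utility is not transferable and actions are one-dimensional, non-decreasing best replies suffice, with no concavity or supermodularity (Theorem \ref{thm:ntu}).
\end{enumerate}
\item \textbf{Strategic substitutes}, in the Chander--Tulkens pollution model with an arbitrary spillover matrix.
\begin{enumerate}[(i)]
\item The $\gamma$-core is non-empty for all preferences if and only if the matrix satisfies the domination principle. For an invertible matrix, this says that its inverse has no positive entry off the diagonal.
\item In that case an explicit allocation belongs to the $\gamma$-core (Theorem \ref{thm:poll}).
\end{enumerate}
\end{enumerate}

The idea behind the main theorem is as follows. Take a list of coalitions in which every agent appears $q$ times, each coalition with its own plan. We must show that the grand coalition, playing $q$ times, can earn as much as all these coalitions together. The usual argument has each agent play the average of her actions in the coalitions to which she belongs. This discards the reactions of outsiders, on which the coalitions were counting. We assign to each agent the $q$ \emph{largest} actions that she takes anywhere in the list, as a member or as an outsider. This is good for everybody else. Complementarity ensures that it costs her no more than she was being paid as an outsider.

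We depart from \citet{at24} in one respect. Their outsiders act as a bloc, whereas ours choose individually. Example \ref{ex:sharp} shows that this is unavoidable: with direct externalities, a bloc of outsiders empties the core even when all payoffs are linear.

\subsection{Related literature}

\citet{ss69} showed that externalities can empty the core. When outsiders are simply inactive, concavity \citep{foley70} and supermodularity \citep{topkis87} are the standard routes to existence. \citet{eg19} prove a core property of this kind for public goods on general networks.

The work closest to our main theorem is that of \citet{cm03,cm04}. They introduce the value of a coalition that moves first, and they prove existence for symmetric games with strategic complements, with and without transfers. We remove symmetry and allow payments to outsiders. With transfers some cardinal assumption must replace symmetry (Example \ref{ex:sharp}), and without transfers none is needed. Our argument for the latter case is in the spirit of \citet{masuzawa03}, who treats the $\alpha$-core. A single agent who offers contingent payments to the others appears in \citet{segal99} and \citet{jw05}.

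\citet{ct97} introduced the $\gamma$-core for a uniformly mixing pollutant, and \citet{helm01} proved it non-empty for general convex damages. \citet{fw25} study, in that model, the allocation that Theorem \ref{thm:poll} extends to networks. \citet{stam20} treats a class of aggregative games. For rivers, \citet{as02}, \citet{ae08} and \citet{liu23} obtain core allocations on a line, while \citet{khm10} and \citet{blm12} propose values on trees. We know of no earlier characterization of the spillover matrices that guarantee a non-empty $\gamma$-core.

\medskip
After the preliminaries of Section \ref{sec:prel}, we set up the model in Section \ref{sec:model} and prove the main results in Section \ref{sec:main}. Section \ref{sec:app} gives applications. Section \ref{sec:ext} treats non-transferable utility and strategic substitutes, and Section \ref{sec:conc} closes with some open questions.

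\section{Preliminaries}\label{sec:prel}

Let $N=\{1,\dots,n\}$ be the set of agents. A \emph{TU game} is a function $v:2^N\to\R$ with $v(\emptyset)=0$. For $x\in\R^N$ we write $x(S)=\sum_{i\in S}x_i$. The \emph{core} of $v$ is
\[
\C(v)=\{x\in\R^N: x(N)=v(N),\ x(S)\ge v(S)\text{ for all }S\subseteq N\},
\]
and the \emph{anti-core} is defined by the opposite inequalities. A game is \emph{convex} if $v(S)+v(T)\le v(S\cup T)+v(S\cap T)$ for all $S,T$. Convex games have a non-empty core \citep{shapley71}.

A \emph{$q$-fold cover} is a list $S_1,\dots,S_m$ of non-empty coalitions, possibly with repetitions, such that each agent belongs to exactly $q\ge1$ of them. The extreme systems of balanced weights are rational, so the theorem of \citet{bondareva63} and \citet{shapley67} can be stated as follows.

\begin{proposition}\label{prop:bs}
The core of $v$ is non-empty if and only if $\sum_{t=1}^m v(S_t)\le q\,v(N)$ for every $q$ and every $q$-fold cover.
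\end{proposition}

Vectors are ordered coordinate by coordinate. We write $a\vee b$ and $a\wedge b$ for the coordinatewise maximum and minimum, $a^+=a\vee0$, $a^-=(-a)\vee 0$, and $\one_i$ for the $i$th unit vector. A \emph{sublattice} is a set closed under $\vee$ and $\wedge$. A function $f$ from a sublattice to $\R\cup\{-\infty\}$ is \emph{supermodular} if $f(a\vee b)+f(a\wedge b)\ge f(a)+f(b)$ for all $a,b$. The set on which such a function is finite is again a sublattice. A non-decreasing map from a non-empty compact sublattice to itself has a fixed point \citep{tarski55}.

\section{The Model}\label{sec:model}

Agent $i$ chooses an action from a non-empty compact sublattice $\A_i$ of a Euclidean space. Its least element $\ominus_i$ stands for inactivity. Actions are \emph{one-dimensional} if $\A_i\subset\R$ for all $i$. Let $\A=\prod_i\A_i$ be the set of profiles.

The payoff of agent $i$ is an upper semicontinuous function $u_i:\A\to\R\cup\{-\infty\}$ that is finite whenever $a_i=\ominus_i$. The value $-\infty$ means that $a_i$ is not available given $a_{-i}$. The model thus covers both direct externalities and the feasibility externalities of \citet{at24}. A profile is \emph{feasible} if all payoffs are finite. We call $(\A,u)$ a \emph{problem} and write $u_S=\sum_{i\in S}u_i$.

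The best-reply payoff and the \emph{regret} of agent $i$ are
\[
V_i(a_{-i})=\max_{s\in\A_i}u_i(s,a_{-i})\in\R,\qquad r_i(a)=V_i(a_{-i})-u_i(a)\ge0 .
\]

\subsection{Externalities and complementarities}

A problem has \textbf{positive externalities} if each $u_i$ is non-decreasing in $a_{-i}$. We assume this until Section \ref{sec:subst}. Negative externalities are covered by reversing the order on actions, provided that the greatest action is always available.

A problem has \textbf{weak complementarities} if each agent has a greatest best reply $\beta_i(a_{-i})$ and $\beta_i$ is non-decreasing. With one-dimensional actions we also use a cardinal condition. For $s\in\A_i$, let
\[
\kappa_i(s,a_{-i})=V_i(a_{-i})-\max_{t\in\A_i,\ t\ge s}u_i(t,a_{-i})\in[0,\infty]
\]
be the least payment that induces $i$ to play $s$ or more. The problem has \textbf{complementarities} if each $\kappa_i$ is non-increasing in $a_{-i}$. We have $\kappa_i(s,a_{-i})=0$ if and only if $s\le\beta_i(a_{-i})$, so complementarities imply weak complementarities.\footnote{The usual condition of increasing differences \citep{mr90} implies complementarities. Let $a_{-i}\le a'_{-i}$, let $t$ attain the maximum in a finite $\kappa_i(s,a_{-i})$, and let $t'$ be a best reply to $a'_{-i}$. If $t'\ge s$, then $\kappa_i(s,a'_{-i})=0$. Otherwise $t'<t$, and $\kappa_i(s,a'_{-i})\le u_i(t',a'_{-i})-u_i(t,a'_{-i})\le u_i(t',a_{-i})-u_i(t,a_{-i})\le\kappa_i(s,a_{-i})$.}

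A problem is \textbf{concave} if each $\A_i$ is an interval of $\R$ and each $u_i$ is concave on $\A$. It is \textbf{supermodular} if each $u_i$ is supermodular on $\A$. In a supermodular problem actions may be multidimensional or discrete.

Supermodular problems have weak complementarities, by a standard argument. If $s$ and $s'$ are best replies to $a_{-i}$ and to $a'_{-i}\ge a_{-i}$, then
\[
u_i(s\vee s',a'_{-i})\ge u_i(s',a'_{-i})+u_i(s,a_{-i})-u_i(s\wedge s',a_{-i})\ge u_i(s',a'_{-i}),
\]
so $s\vee s'$ is a best reply to $a'_{-i}$. Hence each set of best replies, being compact and closed under $\vee$, has a greatest element, and this element is non-decreasing in $a_{-i}$.

\subsection{Defining cooperative games}

We define four values for a non-empty coalition $S$. The most pessimistic supposes that outsiders do the worst they can, which is to stay inactive:
\[
v^\alpha(S)=\max_{a_S}u_S(a_S,\ominus_{N\setminus S}).
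\]

Call $a$ an \emph{$S$-equilibrium} if $a_S$ maximizes $u_S(\cdot,a_{N\setminus S})$ and $r_j(a)=0$ for all $j\notin S$. When such profiles exist, $v^\gamma(S)$ is the supremum of $u_S$ over them.

If $S$ moves first, and outsiders then play the Nash equilibrium that $S$ prefers, it obtains
\[
v^\lambda(S)=\sup\{u_S(a): r_j(a)=0\text{ for all }j\notin S\}.
\]

Finally, let $S$ also promise non-negative payments to outsiders, contingent on the profile played. If $a$ is an equilibrium among outsiders, then $j$ must receive at least $r_j(a)$, since she is free to switch to a best reply. Conversely, promising her $r_j(a)$ at $a$ and nothing elsewhere removes her incentive to deviate. The \emph{optimistic value} is therefore
\[
v^o(S)=\sup_{a\text{ feasible}}\Big[u_S(a)-\sum_{j\notin S}r_j(a)\Big].
\]

All four values equal $v(N):=\max_a u_N(a)$ at the grand coalition, and $v^\gamma\le v^\lambda\le v^o$. Thus an allocation in $\C(v^o)$ is also in $\C(v^\lambda)$ and $\C(v^\gamma)$. The constraint for $S$ in $\C(v^o)$ reads $x(S)+\sum_{j\notin S}V_j(a_{-j})\ge u_N(a)$ for all $a$. Minimizing over $S$, we see that $x\in\C(v^o)$ if and only if $x(N)=v(N)$ and
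\begin{equation}\label{eq:minform}
\sum_{i\in N}\min\{x_i,V_i(a_{-i})\}\ge u_N(a)\quad\text{for all }a\in\A .
\end{equation}

\citet{at24} also let some members of $S$ move before the outsiders and some after, with outsiders treating later movers as inactive. With individual outsiders, no such order of play does better than moving first.

\begin{proposition}\label{prop:order}
Suppose that the problem has positive externalities and weak complementarities. If each $a_j$, $j\notin S$, is at most a best reply to some $b_{-j}\le a_{-j}$, then $u_S(a)\le v^\lambda(S)$. Moreover, a Nash equilibrium exists, $v^\alpha\le v^\lambda\le v^o$, and these three games are finite.
\end{proposition}

\begin{proof}
We have $a_j\le\beta_j(a_{-j})$ for all $j\notin S$. Holding $a_S$ fixed, the greatest best replies of the outsiders therefore define a non-decreasing map from $\{c_{N\setminus S}: c_{N\setminus S}\ge a_{N\setminus S}\}$ to itself. At a fixed point outsiders have no regret, and $S$ earns at least $u_S(a)$ by positive externalities. Taking $a_{N\setminus S}=\ominus_{N\setminus S}$ gives $v^\alpha\le v^\lambda$, and the same argument with $S=\emptyset$ gives a Nash equilibrium. Finiteness holds because $\ominus$ is feasible and payoffs are bounded above.
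\end{proof}

\begin{example}\label{ex:four}
Agents 1, 2 and 3 choose actions in $\{0,1\}$, and agent 4 has a single action. Let
\[
u_1=2a_2-a_1,\quad u_2=2a_1-a_2,\quad u_3=2a_3(a_1+a_2-1),\quad u_4=5a_3 .
\]
This problem is supermodular and has positive externalities. Some of its values are:
\begin{center}
\begin{tabular}{cccc}
$S$ & $v^\alpha(S)$ & $v^\lambda(S)$ & $v^o(S)$\\
$\{4\}$ & 0 & 0 & 4\\
$\{1,4\}$, $\{2,4\}$ & 0 & 4 & 6\\
$\{1,2,4\}$ & 2 & 7 & 7\\
$N$ & 9 & 9 & 9
\end{tabular}
\end{center}
Coalition $\{1,4\}$ obtains 4 by setting $a_1=1$, which makes agent 3 willing to act. It obtains 6 by paying agent 2 to act instead. Comparing $\{1,4\}$ and $\{2,4\}$ with their union and intersection shows that neither $v^\lambda$ nor $v^o$ is convex. Yet $(1,1,2,5)$ satisfies \eqref{eq:minform}, and so it lies in the core of both games.
\end{example}

\section{Main results}\label{sec:main}

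Our main theorem shows that the core in Example \ref{ex:four} is not non-empty by accident.

\begin{theorem}\label{thm:main}
Consider a problem with positive externalities.
\begin{enumerate}[(i)]
\item If it is supermodular, then $\C(v^o)\ne\emptyset$.
\item If it is concave and has complementarities, then $\C(v^o)\ne\emptyset$.
\item If it is concave and has weak complementarities, then $\C(v^\lambda)\ne\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a $q$-fold cover $S_1,\dots,S_m$ and feasible profiles $a^1,\dots,a^m$. In case (iii), suppose also that $r_j(a^t)=0$ whenever $j\notin S_t$. For each agent $i$, let $I_i=\{t:i\in S_t\}$ and
\[
\pi_i=\sum_{t\in I_i}u_i(a^t)-\sum_{t\notin I_i}r_i(a^t).
\]
We will find profiles $z^1,\dots,z^q$, the same for all agents, such that
\begin{equation}\label{eq:goal}
\sum_{\ell=1}^q u_i(z^\ell)\ge\pi_i\quad\text{for every }i\in N.
\end{equation}
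Summing over $i$ then gives
\[
\sum_{t=1}^m\Big[u_{S_t}(a^t)-\sum_{j\notin S_t}r_j(a^t)\Big]=\sum_{i\in N}\pi_i\le q\,v(N).
\]
The theorem follows from Proposition \ref{prop:bs} upon taking the supremum over each $a^t$.

Let $y^\ell$ be the vector that carries, in each coordinate, the $\ell$th largest of the $m$ values that $a^1,\dots,a^m$ take in that coordinate. The vectors $y^1\ge\dots\ge y^m$ do not depend on any agent.

\medskip
\emph{Case (i).} We show that \eqref{eq:goal} holds with $z^\ell=y^\ell$. Fix $i$. We use the sorting step behind the rearrangement inequality of \citet{lorentz53}. Given a chain $w^1\ge\dots\ge w^p$ of feasible profiles, with $p\ge0$, and a feasible profile $a$, define
\[
d^0=a,\qquad \tilde w^\ell=w^\ell\vee d^{\ell-1},\qquad d^\ell=w^\ell\wedge d^{\ell-1}\qquad(\ell=1,\dots,p).
\]
These profiles are feasible. In each coordinate, $\tilde w^1\ge\dots\ge\tilde w^p\ge d^p$ lists the values of $w^1,\dots,w^p,a$ in decreasing order. Adding the inequalities $u_i(\tilde w^\ell)+u_i(d^\ell)\ge u_i(w^\ell)+u_i(d^{\ell-1})$ gives
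\begin{equation}\label{eq:keep}
\sum_{\ell=1}^p u_i(\tilde w^\ell)+u_i(d^p)\ge\sum_{\ell=1}^p u_i(w^\ell)+u_i(a).
\end{equation}
Since $d^p\le a$, positive externalities give $u_i(d^p)\le u_i(d^p_i,a_{-i})\le V_i(a_{-i})$. Hence also
\begin{equation}\label{eq:drop}
\sum_{\ell=1}^p u_i(\tilde w^\ell)\ge\sum_{\ell=1}^p u_i(w^\ell)-r_i(a).
\end{equation}

Start from the empty chain. First insert, one at a time, the $q$ profiles $a^t$ with $t\in I_i$, each time keeping $d^p$ as a new last element. By \eqref{eq:keep}, we reach a chain of length $q$ along which $u_i$ sums to at least $\sum_{t\in I_i}u_i(a^t)$. Then insert the profiles $a^t$ with $t\notin I_i$, each time discarding $d^p$. By \eqref{eq:drop}, inserting $a^t$ lowers the sum by at most $r_i(a^t)$.

In each coordinate, the final chain retains the $q$ largest values. It is therefore $y^1,\dots,y^q$, whichever agent we started from. This proves \eqref{eq:goal}.

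\medskip
\emph{Cases (ii) and (iii).} Let $\bar y=\frac1q\sum_{\ell=1}^q y^\ell$. We first construct, for each agent $i$, a profile $\bar b^{(i)}$ such that
\begin{equation}\label{eq:three}
q\,u_i(\bar b^{(i)})\ge\pi_i,\qquad \bar b^{(i)}_i\ge\bar y_i,\qquad \bar b^{(i)}_k\le\bar y_k\ \text{ for all }k\ne i .
\end{equation}

Fix $i$ and write $I=I_i$. Let $J$ be a set of $q$ indices $t$ at which $a^t_i$ takes its $q$ largest values. Choose a bijection $\sigma:I\to J$ that is the identity on $I\cap J$. It maps $I\setminus J$ onto $J\setminus I$, so the sets $\{t,\sigma(t)\}$, $t\in I$, are pairwise disjoint.

For $t\in I\cap J$, put $b^t=a^t$. For $t\in I\setminus J$, write $\tau=\sigma(t)$, put $b^t_{-i}=a^t_{-i}\vee a^\tau_{-i}$, and let $b^t_i$ maximize $u_i(\cdot,b^t_{-i})$ among the actions that are at least $a^\tau_i$. We claim that
\[
\kappa_i(a^\tau_i,b^t_{-i})\le\kappa_i(a^\tau_i,a^\tau_{-i})\le r_i(a^\tau).
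\]
The second inequality holds by definition. In case (ii), the first holds by complementarities. In case (iii), $\tau\notin I$ gives $r_i(a^\tau)=0$, so $a^\tau_i\le\beta_i(a^\tau_{-i})\le\beta_i(b^t_{-i})$ and all three terms vanish. By positive externalities, $V_i(b^t_{-i})\ge u_i(a^t)$. Therefore
\begin{equation}\label{eq:pair}
u_i(b^t)=V_i(b^t_{-i})-\kappa_i(a^\tau_i,b^t_{-i})\ge u_i(a^t)-r_i(a^{\sigma(t)}).
\end{equation}

Let $\bar b^{(i)}=\frac1q\sum_{t\in I}b^t$. By concavity, \eqref{eq:pair} and the non-negativity of regrets,
\[
q\,u_i(\bar b^{(i)})\ge\sum_{t\in I}u_i(a^t)-\sum_{\tau\in J\setminus I}r_i(a^\tau)\ge\pi_i .
\]
Next, $b^t_i\ge a_i^{\sigma(t)}$ for all $t\in I$, so $q\,\bar b^{(i)}_i\ge\sum_{\tau\in J}a^\tau_i=q\,\bar y_i$. For $k\ne i$, each $b^t_k$ equals $a^t_k$ or $a^{\sigma(t)}_k$. As the sets $\{t,\sigma(t)\}$ are disjoint, $q\,\bar b^{(i)}_k$ is a sum of $q$ of the numbers $a^1_k,\dots,a^m_k$ with distinct indices. It is thus at most $q\,\bar y_k$. This proves \eqref{eq:three}.

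Now define a single profile $z$ by $z_i=\bar b^{(i)}_i$ for all $i$. For $k\ne i$ we have $z_k\ge\bar y_k\ge\bar b^{(i)}_k$. Positive externalities give $q\,u_i(z)\ge q\,u_i(\bar b^{(i)})\ge\pi_i$, so \eqref{eq:goal} holds with $z^1=\dots=z^q=z$.
\end{proof}

In all three cases the $\gamma$-core is non-empty whenever it is defined, regardless of which equilibria are selected. The theorem also changes the role of the optimistic game. In \citet{at24}, optimistic values are upper bounds on what coalitions should receive. Here they can all be met as lower bounds. They cannot be met as upper bounds unless $v^o$ is additive, since only additive games have both a non-empty core and a non-empty anti-core.

We next show that the two complementarity conditions are exactly the ones needed. The statement is a maximal domain theorem in the sense of \citet{gs99}.

\begin{theorem}\label{thm:max}
Let $n\ge2$, let actions be one-dimensional, and fix a payoff $u_1$ with positive externalities.
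\begin{enumerate}[(i)]
\item If $\kappa_1$ is not non-increasing in $a_{-1}$, there are $u_2,\dots,u_n$ for which $\C(v^o)=\emptyset$.
\item If $\beta_1$ is not non-decreasing, there are $u_2,\dots,u_n$ for which $\C(v^\lambda)=\emptyset$.
\end{enumerate}
In both cases $u_2,\dots,u_n$ have positive externalities and complementarities, and each is a sum of concave functions of a single action.
\end{theorem}

\begin{proof}
There are $s\in\A_1$ and $a_{-1}\le a'_{-1}$ with $\kappa_1(s,a_{-1})<\kappa_1(s,a'_{-1})$. In case (ii) we can take $s=\beta_1(a_{-1})>\beta_1(a'_{-1})$, so that $\kappa_1(s,a_{-1})=0$. For $K>0$ and $k\ge2$, let
\[
u_k(b)=-K(s-b_1)^+\ \text{ if }b_k\le a'_k,\qquad u_k(b)=-\infty\ \text{ otherwise}.
\]
These payoffs have the stated properties, and every $b_k\le a'_k$ is a best reply.

Coalition $N\setminus\{1\}$ can play $a_{-1}$ and pay agent 1 the amount $\kappa_1(s,a_{-1})$ to play at least $s$. Agent 1 can best reply to $a'_{-1}$ and pay nothing. Hence
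\[
v^o(\{1\})+v^o(N\setminus\{1\})\ge V_1(a'_{-1})-\kappa_1(s,a_{-1}).
\]
In case (ii) no payment is made, so the same bound holds for $v^\lambda$. On the other hand,
\[
v(N)=\max_{b_1}\big[u_1(b_1,a'_{-1})-(n-1)K(s-b_1)^+\big].
\]
By compactness and upper semicontinuity, this tends to $V_1(a'_{-1})-\kappa_1(s,a'_{-1})\in[-\infty,\infty)$ as $K\to\infty$. For large $K$ the two coalitions together claim more than $v(N)$.
\end{proof}

The remaining assumptions cannot be dropped either.

\begin{example}\label{ex:sharp}
Below, agents whose actions are not mentioned have a single action. All other action sets are $[0,1]$.

(a) \emph{Externalities must have one sign.} Let $(u_1,u_2,u_3)=(-a_1,2a_1,-2a_1)$. Then $v^\lambda(\{1,2\})=1$, while $v^\lambda(\{3\})=v(N)=0$.

(b) \emph{A cardinal assumption is needed, and the two cannot be mixed.} Each of three providers $k=1,2,3$ pays a cost of 1 if $a_k>0$. For each pair $\{k,l\}$ of providers there is a user with payoff $2\min\{1,a_k+a_l\}$. The providers' payoffs are supermodular, the users' payoffs are concave, and complementarities hold. A provider and her two users can secure 3, and a provider alone can secure 0. These six coalitions form a 2-fold cover, but $2v(N)=8<9$.

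(c) \emph{Outsiders must choose individually.} Let $n=3$ and $u_i=2\sum_{k\ne i}a_k-a_i$. Two agents who act as a bloc both choose 1, so the third can claim 4. These claims add up to 12, whereas $v(N)=9$. With individual outsiders, $v^o$ is 2 for singletons and 5 for pairs, and $(3,3,3)\in\C(v^o)$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Positive feasibility externalities}

We begin with problems in which an agent's revenue depends only on her own action, and the actions of others enlarge her feasible set. Let $\A_i=[0,M_i]$, let $R_i:\A_i\to\R$ be upper semicontinuous, and let the capacity $F_i(a_{-i})\ge0$ be continuous and non-decreasing. Put $u_i(a)=R_i(a_i)$ if $a_i\le F_i(a_{-i})$, and $u_i(a)=-\infty$ otherwise.

Complementarities are then automatic. Indeed, $\kappa_i(s,a_{-i})$ is infinite if $s>F_i(a_{-i})$, and otherwise it equals
\[
\Big(\max_{t\le s}R_i(t)-\max_{s\le t\le F_i(a_{-i})}R_i(t)\Big)^+ .
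\]

\begin{corollary}
In such a problem, $\C(v^o)\ne\emptyset$ in each of the following cases:
\begin{enumerate}[(i)]
\item all $R_i$ and $F_i$ are concave;
\item $F_i(a_{-i})=\min_{k\ne i}\varphi_{ik}(a_k)$ for non-decreasing functions $\varphi_{ik}$, and the $R_i$ are arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) the problem is concave. In case (ii), $u_i$ is finite on a sublattice, where it depends on one variable only, so the problem is supermodular. Theorem \ref{thm:main} applies in both cases.
\end{proof}

Case (ii) allows fixed costs and increasing returns. It covers, for instance, a network in which each agent can connect only if her predecessors have done so.

\subsection{River networks}

Number the agents so that water flows only from lower to higher indices. Agent $i$ receives an inflow $F_i(a_1,\dots,a_{i-1})\ge0$, releases $a_i$, and consumes the difference. We ask only that $F_i$ be continuous, concave and non-decreasing. This allows several springs, forks with fixed shares, branches that meet again, evaporation, and channels of limited capacity. Let $\A_i=[0,M_i]$, where $M_i=F_i(M_1,\dots,M_{i-1})$.

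The benefit $b_i$ from consumption is continuous and concave, but need not be increasing. Let $s_i$ be its smallest maximizer on $[0,M_i]$. Following \citet{ae08}, the \emph{non-cooperative value} $v^{nc}(S)$ is the largest total benefit that $S$ can obtain when every outsider $j$ consumes the smaller of $s_j$ and her inflow. These authors prove that its core is non-empty on a line.

\begin{corollary}\label{cor:river}
On every river network, $\C(v^{nc})\ne\emptyset$. Some allocation in this core cannot be blocked even by coalitions that can buy water from outsiders.
\end{corollary}

\begin{proof}
Let $\hat b_i(w)=b_i(\min\{w,s_i\})$ for $w\ge0$, and $\hat b_i(w)=-\infty$ for $w<0$. This function is concave and non-decreasing. Hence $u_i(a)=\hat b_i(F_i(a)-a_i)$ defines a concave problem with positive externalities. Moreover, $\kappa_i(s,a_{-i})=\hat b_i(F_i(a))-\hat b_i(F_i(a)-s)$ is non-increasing in $F_i(a)$ by concavity. By Theorem \ref{thm:main}(ii), $\C(v^o)\ne\emptyset$.

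An outsider who consumes $\min\{s_j,F_j(a)\}$ has no regret, and $b_i\le\hat b_i$ on $[0,M_i]$. Hence $v^{nc}\le v^o$. It remains to show that $v^{nc}(N)\ge v^o(N)$. Given a feasible $a$, let $w_i=\min\{F_i(a)-a_i,s_i\}$ and define $a'_i=F_i(a')-w_i$ recursively. By induction, $a_i\le a'_i\le M_i$. The consumptions $w_i$ are therefore attainable, and they yield $\sum_i b_i(w_i)=u_N(a)$.
\end{proof}

On a line, a core allocation can be found in the anti-core of the game in which each coalition has first access to the water \citep{as02,at24}. That method fails at a fork. Suppose that agent 1 has two units, worth 1 each to her. Half of what she releases reaches each of agents 2 and 3, who value water at 2 per unit. Then $v(N)=4$, and the upper bounds $x_1+x_2\le2$ and $x_1+x_3\le2$ force $x_1\le0$. Stability requires $x_1\ge2$.

\subsection{Network games and price competition}

Each of the following problems is supermodular and has positive externalities. Actions range over compact sets as in Section \ref{sec:model}.
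\begin{enumerate}[(i)]
\item \emph{Network games.} Actions are non-negative numbers and $u_i=h_i(a_i)+a_i\sum_{k\ne i}g_{ik}a_k$, where $g_{ik}\ge0$ and $h_i$ is any real-valued upper semicontinuous function. This includes the model of \citet{bcz06} with bounded efforts, as well as binary adoption games.
\item \emph{Price competition.} Each firm sets the prices of several goods, at or above their constant marginal costs. Demands are linear on the box of admissible prices, and goods are substitutes. No symmetry of costs or demands is required.
\item \emph{Weakest-link public goods.} Here $u_i=B_i(\min_k a_k)-C_i(a_i)$, with $B_i$ and $C_i$ continuous and $B_i$ non-decreasing.
\end{enumerate}
By Theorem \ref{thm:main}(i), the optimistic core is non-empty in all three. In (ii), for example, the profit of an industry-wide cartel can be shared so that no group of firms gains by leaving it. This is so even if the group would lead on prices and could pay its rivals to raise theirs.

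\section{Extensions}\label{sec:ext}

\subsection{Non-transferable utility}

Suppose that no payments are possible. A non-empty coalition $S$ \emph{improves upon} $x\in\R^N$ if there is a profile $a$ with $r_j(a)=0$ for all $j\notin S$ and $u_i(a)>x_i$ for all $i\in S$. Existence now needs only ordinal assumptions.

\begin{theorem}\label{thm:ntu}
Consider a problem with one-dimensional actions, positive externalities and weak complementarities. There is a feasible profile $z^*$ such that no coalition improves upon $(u_i(z^*))_{i\in N}$.
\end{theorem}

\begin{proof}
Let $X$ be the set of vectors upon which no coalition improves. It is closed, and it is non-empty because payoffs are bounded above. It is bounded below by the payoffs of a Nash equilibrium, which exists by Proposition \ref{prop:order}. Let $x$ minimize $x(N)$ on $X$, and fix $\varepsilon>0$.

For each $i$, some coalition $S_i$ improves upon $x-\varepsilon\one_i$ by a profile $a^i$. Since $x\in X$, we have $i\in S_i$. Also $u_k(a^i)>x_k-\varepsilon$ for all $k\in S_i$. Let $y=a^1\vee\dots\vee a^n$, and for each $k$ choose an index $i(k)$ with $y_k=a_k^{i(k)}$. Put $z_k=y_k$ if $k\in S_{i(k)}$, and $z_k=\beta_k(y_{-k})$ otherwise. In the second case $y_k\le\beta_k(a^{i(k)}_{-k})\le z_k$. Hence $z\ge y$.

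If $k\in S_{i(k)}$, then $u_k(z)\ge u_k(a^{i(k)})>x_k-\varepsilon$. Otherwise, $u_k(z)\ge V_k(y_{-k})\ge u_k(a^k)>x_k-\varepsilon$. Let $\varepsilon\to0$ and take a limit point $z^*$ of the profiles $z$. By upper semicontinuity, $u_k(z^*)\ge x_k$ for all $k$. A coalition that improved upon these payoffs would improve upon $x$.
\end{proof}

\subsection{Strategic substitutes}\label{sec:subst}

In pollution problems an agent emits more when others abate. In view of Theorem \ref{thm:max}, we now ask only for the $\gamma$-core, and we determine exactly when it can be guaranteed.

Fix an $n\times n$ matrix $G\ge0$ with unit diagonal. Agent $i$ emits $e_i\in[0,\bar e_i]$, where $\bar e_i\ge0$. She is exposed to the pollution $z_i=(Ge)_i$ and earns
\[
u_i(e)=b_i(e_i)-d_i(z_i).
\]
The functions $b_i$ and $d_i$ are differentiable on $\R_+$. The benefit $b_i$ is increasing and strictly concave, and the damage $d_i$ is non-decreasing and convex. We call $(\bar e,b,d)$ an \emph{economy} over $G$. By concavity, Nash equilibria and $S$-equilibria exist. \citet{ct97} and \citet{helm01} treat the matrix whose entries all equal 1.

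The matrix $G$ satisfies the \textbf{domination principle} if, for every $y\in\R^N$,
\[
(Gy)_i\le0\ \text{ for all $i$ with }y_i>0\quad\Longrightarrow\quad Gy\le0 .
\]
In words, if none of the agents who raise their emissions is exposed to more pollution, then nobody is.

\begin{theorem}\label{thm:poll}
The $\gamma$-core is non-empty in every economy over $G$ if and only if $G$ satisfies the domination principle. In that case, let $e^0$ be a Nash equilibrium, let $e^*$ maximize $u_N$, and put $p_i=d_i'((Ge^*)_i)$ and $\theta_i=\sum_k p_kG_{ki}$. Then $\C(v^\gamma)$ contains the allocation
\[
x_i=u_i(e^*)+\theta_i\,(e^0_i-e^*_i)-p_i\,\big(G(e^0-e^*)\big)_i .
\]
\end{theorem}

This is the Lindahl allocation with the Nash equilibrium as status quo. Each agent is paid for her abatement at its social value, and she pays for the fall in her own exposure.

\begin{proof}
\emph{Sufficiency.} For every $y\in\R^N$, the definition of $\theta$ gives
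\begin{equation}\label{eq:budget}
\sum_{i\in N}\big[\theta_iy_i-p_i(Gy)_i\big]=0 .
\end{equation}
In particular, $x(N)=v(N)$. The first-order conditions at $e^*$ and the concavity of $b_i$ give $b_i(e_i)\le b_i(e_i^*)+\theta_i(e_i-e_i^*)$ on $[0,\bar e_i]$. Together with the convexity of $d_i$, this yields, for every profile $e$ and with $y=e-e^0$,
\begin{equation}\label{eq:lindahl}
u_i(e)\le x_i+\theta_iy_i-p_i(Gy)_i .
\end{equation}

Let $e$ be an $S$-equilibrium, and write $z=Ge$ and $z^0=Ge^0$. If $y_i>0$, then $e_i>0$ and $e^0_i<\bar e_i$. Whether or not $i\in S$, the first-order conditions give
\[
d_i'(z_i)\le b_i'(e_i)<b_i'(e_i^0)\le d_i'(z_i^0),
\]
so $(Gy)_i<0$. By the domination principle, $Gy\le0$. If some $j\notin S$ had $y_j<0$, we would similarly get $d_j'(z_j^0)\le b_j'(e_j^0)<b_j'(e_j)\le d_j'(z_j)$, which contradicts $z_j\le z_j^0$. Hence $y_j\ge0$ for all $j\notin S$.

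The terms of \eqref{eq:budget} that belong to outsiders are thus non-negative, so those that belong to $S$ have a non-positive sum. By \eqref{eq:lindahl}, $u_S(e)\le x(S)$.

\medskip
\emph{Necessity.} Let $y$ violate the principle. With $U=\{i:y_i>0\}$, we have $(Gy)_i\le0$ on $U$ and $(Gy)_j>0$ for some $j$. Then $U\ne\emptyset$ and $j\notin U$.

We adjust $y$ twice. First, set to zero every negative $y_k$ such that $G_{ik}=0$ for all $i\in U$. This leaves $Gy$ unchanged on $U$ and does not lower $(Gy)_j$. Second, multiply the positive coordinates by a factor slightly below 1. Now $(Gy)_i<0$ on $U$, we still have $(Gy)_j>0$, and $\sum_{i\in U}G_{ik}>0$ whenever $y_k<0$.

Let $\bar e_i=|y_i|$, $e^0=y^-$ and $e^1=y^+$, and write $z^0=Ge^0$ and $z^1=Ge^1$. Then $z^1_i<z^0_i$ on $U$, and $z^1_j>z^0_j$. Choose $K$ with $2K(z^0_i-z^1_i)\ge1$ for all $i\in U$. For $\varepsilon>0$, define
\[
\begin{array}{lll}
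b_i(t)=\ln(1+t), & d_i(z)=\varepsilon z+K\big((z-z^1_i)^+\big)^2 & \text{for }i\in U,\\[3pt]
b_j(t)=\varepsilon^2\ln(1+t), & d_j(z)=\big((z-z^0_j)^+\big)^2, & \\[3pt]
b_k(t)=\varepsilon^2\ln(1+t), & d_k(z)=0 & \text{for all other }k.
\end{array}
\]

The profile $e^0$ is a Nash equilibrium. Agents in $U$ emit nothing and face a marginal damage above 1. All others are at their caps and face a marginal damage of 0.

Let $S=N\setminus\{j\}$. For small $\varepsilon$, the profile $e^1$ is an $S$-equilibrium. By concavity it suffices to check the first-order conditions.
\begin{itemize}
\item An agent $k\in U$ is at her cap, and $\partial u_S/\partial e_k=(1+\bar e_k)^{-1}-\varepsilon\sum_{i\in U}G_{ik}>0$.
\item An agent $k\in S\setminus U$ with $\bar e_k>0$ emits nothing, and $\partial u_S/\partial e_k=\varepsilon^2-\varepsilon\sum_{i\in U}G_{ik}<0$.
\item Agent $j$ emits nothing, and $\partial u_j/\partial e_j=\varepsilon^2-2(z^1_j-z^0_j)<0$.
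\end{itemize}
With $B=\sum_{i\in U}\ln(1+\bar e_i)$, it follows that
\[
v^\gamma(S)+v^\gamma(\{j\})\ge u_S(e^1)+u_j(e^0)\ge B-\varepsilon\sum_{i\in U}z^1_i .
\]

Finally, consider $\sum_{i\in U}\ln(1+e_i)-d_j((Ge)_j)$, which does not depend on $\varepsilon$. It is below $B$ at every profile. Indeed, the first term reaches $B$ only if $e\ge e^1$, and then $(Ge)_j\ge z^1_j>z^0_j$. By compactness its maximum is $B-\eta$ for some $\eta>0$. Hence $v(N)\le B-\eta+O(\varepsilon^2)$, and the $\gamma$-core is empty for small $\varepsilon$.
\end{proof}

The matrix of ones clearly satisfies the principle. For invertible matrices there is a classical test \citep{cd56,dms14}, whose short proof we include.

\begin{proposition}\label{prop:M}
An invertible matrix $G\ge0$ satisfies the domination principle if and only if $H=G^{-1}$ has no positive entry off the diagonal.
\end{proposition}

\begin{proof}
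Assume the principle, and let $y=H(\one_i-t\one_j)$ with $i\ne j$ and $t>0$. The vector $Gy$ is positive at $i$ and nowhere else, so the principle forces $y_i=H_{ii}-tH_{ij}>0$. As $t$ is arbitrary, $H_{ij}\le0$.

Conversely, let $z=Gy$ satisfy $z_i\le0$ whenever $y_i>0$. If $z_i>0$, then $y_i\le0$ and $z^-_i=0$, so $(Hz^+)_i=y_i+(Hz^-)_i\le0$. If $z_i\le0$, then $z^+_i=0$, so again $(Hz^+)_i\le0$. Hence $z^+=G(Hz^+)\le0$.
\end{proof}

Suppose that a fraction $P_{ik}\ge0$ of the pollution present at $k$ moves on to $i$, and that $P$ has spectral radius below 1. Then $G$ is $(I-P)^{-1}$ up to a rescaling of its rows, and the principle holds. The $\gamma$-core is therefore non-empty for every pollutant that diffuses in this way, on any network.

In the other direction, testing the principle on $y=G_{ji}\one_j-\one_i$ shows that it requires $G_{ki}\ge G_{kj}G_{ji}$. Thus, if $i$ pollutes $j$ and $j$ pollutes $k$, but $i$ does not pollute $k$, then some economy has an empty $\gamma$-core. This failure is not an artifact of selecting among equilibria.\footnote{Suppose that the principle fails and that all principal minors of $G$ are positive, as is the case when $G$ is triangular. Pick $i\ne j$ with $H_{ji}>0$. Since $H_{jj}>0$, the vector $y=H(H_{ji}\one_j-H_{jj}\one_i)$ violates the principle at $j$, and $y_j=0$. In our construction agent $j$ then has a single action, so all $(N\setminus\{j\})$-equilibria give that coalition the same payoff. The Nash equilibrium is unique, because the difference $w\ne0$ of two equilibria would satisfy $w_k(Gw)_k\le0$ for all $k$, which such a matrix excludes \citep{gn65}. The core is therefore empty under every selection.}

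\section{Concluding remarks}\label{sec:conc}

With positive externalities and complementarities, and with concave or supermodular payoffs, stable cooperation does not depend on the threat of punishment. There is a single allocation that no coalition can block, whether it expects outsiders to stay inactive, to reply simultaneously, to follow its lead, or to accept its payments. With substitutes, stability depends on the network through which the externality travels, and in the pollution model the domination principle is the exact condition.

Some questions remain open. The proof of Theorem \ref{thm:main} goes through balancedness and does not single out an allocation, and it would be useful to have a simple rule that selects from $\C(v^o)$. We have not settled whether the concave case extends to multidimensional actions when each payoff is supermodular in the agent's own action and has increasing differences. Finally, our outsiders take the actions of others as given. We have not treated outsiders who themselves commit in order to influence the coalition.

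\end{document}
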